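\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Loss of zero-field memory in a magnetic field: an activated bound on
the relaxation time of short-range Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relaxation of a short-range Ising spin glass after a field $H$ is switched
on is studied rigorously, with no scaling hypothesis. The couplings are
independent and symmetric, for example $\pm J$ or Gaussian, and the dimension
is any $d\ge2$. The sample may have been aged for any time at $H=0$, or fully
equilibrated there. For a uniform field and $H\le T\le J$, its correlation with
the zero-field configuration falls below any level $q\ge(H/T)^2$ within a time
$\tau_q\le\exp[c_q(J/T)(J/H)^{d^2-1}]$, independently of the volume and of the
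waiting time. If the magnetic moments have a continuous distribution, however
narrow, the correlation tends to zero at every $H>0$ and $T>0$. The main step
is an Imry-Ma bound that applies to metastable states as well as to
equilibrium. The results concern the destruction of the zero-field order. They
do not exclude a different glass phase in the field.
\end{abstract}

\maketitle

\section{Introduction}

Whether spin-glass (SG) order withstands a magnetic field is an old question
for Ising systems with short-range interactions, and two pictures answer it
differently. In the mean-field picture a glass phase extends up to the de
Almeida-Thouless (AT) line.\cite{AT} In the scaling picture\cite{FH} an Imry-Ma
argument\cite{IM} compares a wall energy $l^{\theta}$ with a Zeeman energy
$Hl^{d/2}$. The zero-field order then breaks up beyond a length
$l_H\sim H^{-2/(d-2\theta)}$. If barriers grow as $l^{\psi}$, this takes a
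finite time,
\begin{equation}
\ln\tau\sim (J/T)(J/H)^{2\psi/(d-2\theta)}. \label{droplet}
\end{equation}

Suzuki and Suzuki\cite{SS} tested this prediction on the
Cu$_{0.5}$Co$_{0.5}$Cl$_2$-FeCl$_3$ graphite bi-intercalation compound, using a
method of Mattsson et al.\cite{Mattsson} Their scaling analysis of $\tau(T,H)$
suggested that fields above about 100 Oe destroy the SG transition. Weaker
fields were left open. Later field-shift simulations\cite{TH} and
experiments\cite{Jonsson,SS2} also found a crossover out of the zero-field
state. Large simulations support a transition in a field for
$d=4$,\cite{Banos} while the case $d=3$ is still
disputed.\cite{YK,Janus,Review}

Less has been proved. Sensitivity of the equilibrium states to the field, or
field chaos,\cite{Kondor,Ritort} is a theorem for mean-field
models.\cite{Chen} For the Edwards-Anderson (EA) model,
Chatterjee\cite{Chatterjee} and Chen, Kim, and Sen\cite{CKS} proved chaos under
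a change of the couplings. Nishimori\cite{Nishimori} has recently drawn
consequences from a vanishing overlap between zero-field and in-field states,
which he takes as a hypothesis. Rigorous relaxation bounds that are uniform in
the volume\cite{GZ,CMM} assume some form of spatial mixing, which is not
available at low temperature and weak field. Moreover, chaos of typical
equilibrium states would not by itself imply a finite $\tau$. A large sample
could stay in a metastable state that remembers the zero-field order and has
the equilibrium free energy per spin.

In this paper we prove an upper bound of the activated form (\ref{droplet}) for
the EA model, with exponent $d^2-1$. We first show that an overlap with a
zero-field configuration, beyond a small residual, costs a free energy
proportional to the volume. We then bound the time for which the dynamics can
sustain such an excess. To our knowledge no bound on this relaxation time that
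is uniform in the volume was known at low temperature and weak field.

\section{MODEL AND PROCEDURE}

Spins $\sigma_x=\pm1$ occupy a cube $\Lambda\subset\mathbb{Z}^d$ of $N$ sites,
with $d\ge2$ and free boundaries. The Hamiltonian is
\begin{equation}
\mathcal{H}=-\sum_{e=\langle xx'\rangle}J_e\sigma_x\sigma_{x'}
-H\sum_x\mu_x\sigma_x .
\end{equation}
The couplings are independent, each has a symmetric distribution, and
$\E J_e^6\le J^6$. They need not be identically distributed, so layered and
bond-diluted systems are included. The moments $\mu_x$ are independent and
identically distributed, independent of the couplings, and normalized by
$\E\mu_x^6=1$. The usual model in a uniform field has $\mu_x\equiv1$. We put
$k_B=1$ and
\begin{equation}
h=H/T,\qquad K=\max(1,J/T,H/T),\qquad u=h/K\le1 .
\end{equation}
For $T,H\le J$ this means $K=J/T$ and $u=H/J$. The letter $c$ denotes positive
constants that depend only on $d$ and may change from line to line. A constant
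$c_\mu$ may also depend on the distribution of the moments.

The procedure has two stages.

(i) \textit{Zero-field preparation.} The configuration $\sigma(0)$ is drawn
from a distribution $P_J$ that depends only on the couplings and is gauge
covariant. That is, $P_{J^\eps}(\eps\sigma)=P_J(\sigma)$ for all signs $\eps_x$,
where $J^\eps_{xx'}=\eps_x\eps_{x'}J_{xx'}$. Examples are zero-field equilibrium
at any temperature, a uniformly chosen ground state, and the outcome of any
zero-field heat-bath or Metropolis history after a quench from $T=\infty$.

(ii) \textit{Relaxation in the field.} For $t>0$ the spins flip one at a time.
The rates obey detailed balance for the Gibbs distribution
$\pi\propto e^{-\mathcal H/T}$ and satisfy
\begin{equation}
w_x(\sigma)\ge\tfrac12\min[1,\pi(\sigma^x)/\pi(\sigma)], \label{rates}
\end{equation}
where $\sigma^x$ is $\sigma$ with spin $x$ reversed. Heat-bath and Metropolis
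rates both qualify.

We study the autocorrelation, averaged over all the randomness,
\begin{equation}
C(t)=N^{-1}\sum_x\E\,\sigma_x(0)\sigma_x(t).
\end{equation}
For $0<q<1$, the relaxation time $\tau_q(T,H)$ is the least time after which
$|C(t)|\le q$ for \emph{all} cubes and \emph{all} zero-field preparations.

\section{RESULT}

\subsection{Relaxation time $\tau_q(T,H)$}

Put
\begin{equation}
a=\frac1{(d-1)(d+4)},\qquad
R(t)=\left[\frac{K}{u^{d^2-1}\ln t}\right]^{a}\quad(t>1).
\end{equation}

\begin{theorem}\label{T1}
Let $\mu_x\equiv1$ and $0<H\le T$. For every cube and every zero-field
preparation,
\begin{equation}
|C(t)|\le\frac{4}{9\sqrt3}\,h^2+cR(t). \label{main}
\end{equation}
Consequently, if $T\le J$ and $(H/T)^2\le q<1$, then
\begin{equation}
\ln\tau_q(T,H)\le c\,q^{-1/a}\,\frac JT\left(\frac JH\right)^{d^2-1}.
\label{tau}
\end{equation}
\end{theorem}

For $d=3$ and fixed $q$ the bound is of order $(J/T)(J/H)^8$. The residual
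$O(h^2)$ is reduced or removed when the moments are not all equal.

\begin{theorem}\label{T2}
(a) If $|\mu_x|$ takes exactly $k$ nonzero values and $0<H\le T$, then
$|C(t)|\le c_\mu[h^{2k}+R(t)]$.

(b) Suppose that the support of $\mu_x$ has a finite accumulation point, as it
does for any continuous distribution. Then $\tau_q(T,H)$ is finite for every
$q>0$, $T>0$, and $H>0$. For each $q$ it is bounded on compact subsets of
$\{T>0,\,H>0\}$.
\end{theorem}

The static part of the proof is in Secs.~\ref{gauge}--\ref{cost}, and the
dynamic part is in Sec.~\ref{relax}. They are combined in Sec.~\ref{resid}.

\subsection{Gauge transformation and entropy inequalities}\label{gauge}

Draw independent uniform signs $\eps_x$, and replace $\sigma_x$ by
$\eps_x\sigma_x$ and the couplings by $J^\eps$. This leaves $C(t)$ and
Eq.~(\ref{rates}) unchanged. The reduced couplings are now $K_e=J_e^\eps/T$, and
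the reduced fields $y_x=h\mu_x\eps_x$ are independent and symmetric. By gauge
covariance, the joint distribution of the new couplings and the new $\sigma(0)$
is the same for every $(\eps,\mu)$. Hence \emph{the couplings and $\sigma(0)$
are jointly independent of the fields $y$}. Nothing else about the preparation
is used. We work in these variables and write
\begin{equation}
F(y)=\ln\sum_\sigma\exp\Big(\sum_eK_e\sigma_x\sigma_{x'}
+\sum_xy_x\sigma_x\Big).
\end{equation}

Let $D(Q\|P)=\sum Q\ln(Q/P)$ be the relative entropy. We use two standard
inequalities.\cite{BLM} For any function $\phi$,
\begin{equation}
\E_Q\phi\le D(Q\|P)+\ln\E_Pe^{\phi}. \label{var}
\end{equation}
If $P=\prod_iP_i$ is a product, and $Q_i$ is the conditional distribution under
$Q$ of component $i$ given all the others, then Han's inequality gives
\begin{equation}
D(Q\|P)\le\sum_i\E_QD(Q_i\|P_i). \label{han}
\end{equation}

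For a function of signs, let $\partial_i\phi$ be half the difference between
its values when sign $i$ is $+1$ and $-1$. A sign of mean $\tanh z$ has
relative entropy $z\tanh z-\ln\cosh z\le z^2/2$ with respect to a uniform sign.
Thus Eq.~(\ref{han}) implies
\begin{equation}
D(Q\|\text{uniform})\le\tfrac12\E_Q\sum_i(\partial_iU)^2
\qquad\text{for }Q\propto e^{U}. \label{lsi}
\end{equation}

A \emph{partition at scale} $l$ divides $\Lambda$ by a grid into rectangular
blocks $B$ with sides in $[l,2l)$. If the side of $\Lambda$ is less than $l$,
there is a single block. Let $\partial B$ be the set of bonds with exactly one
end in $B$. In either case
\begin{equation}
|B|\le cl^d,\qquad|\partial B|\le cl^{d-1},\qquad
\sum_B|\partial B|\le cN/l. \label{blocks}
\end{equation}

\subsection{Imry-Ma estimate in one block}\label{block}

Fix the magnitudes $|K_e|$ and $|y_x|$. Regard $F$ as a function of the signs
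$s_e$ of the couplings and the signs of the fields, which we denote by $\eps_x$
from now on. These signs are independent and uniform; a variable that vanishes
is given an arbitrary uniform sign. We have $|\partial_eF|\le|K_e|$ and
$|\partial_xF|\le|y_x|$.

For $0<r\le1$ and signs $\eta_x$, let $G(s,\eta)$ be the average of $F(s,\eps)$
over independent $\eps_x$ with means $r\eta_x$. Then
\begin{equation}
|\partial_eG|\le|K_e|,\qquad|\partial_xG|\le r|y_x|. \label{lip}
\end{equation}
For a block $B$ define
\begin{equation}
\kappa_B=\sum_{e\in\partial B}K_e^2,\qquad
\alpha_B=\sum_{x\in B}y_x^2,\qquad
X_B=\sum_{x\in B}(\partial_xG)^2\le r^2\alpha_B .
\end{equation}

\begin{lemma}\label{L1}
Let $\E_B$ be the uniform average over $s_{\partial B}$ and $\eta_B$. For every
value of the remaining signs, $\E_BX_B\le r^2\kappa_B+r^4\alpha_B$.
\end{lemma}

\begin{proof}
Average $F$ over the $\eps_x$ outside $B$, with means $r\eta_x$. Expand the
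result as
\[
\phi(s_{\partial B},\eps_B)=\sum_{S\subset B}\phi_S(s_{\partial B})
\prod_{x\in S}\eps_x .
\]
Reversing all the spins in $B$ shows that
$\phi(-s_{\partial B},-\eps_B)=\phi(s_{\partial B},\eps_B)$. Each coefficient
with $|S|=1$ is therefore odd in $s_{\partial B}$ and has mean zero. Parseval's
identity and the Poincar\'e inequality for uniform signs,
$\mathrm{Var}\,\phi\le\sum_i\E(\partial_i\phi)^2$, give
\[
\sum_{|S|=1}\E_B\phi_S^2\le\sum_S\mathrm{Var}_s\phi_S
=\E_\eps\mathrm{Var}_s\phi\le\kappa_B .
\]
Parseval's identity also gives
$\sum_S|S|\,\E_B\phi_S^2=\sum_{x\in B}\E(\partial_x\phi)^2\le\alpha_B$. The
coefficients of $G$ as a function of $\eta_B$ are $r^{|S|}\phi_S$. Hence
\[
\E_BX_B=\sum_S|S|\,r^{2|S|}\,\E_B\phi_S^2\le r^2\kappa_B+r^4\alpha_B .
\qedhere
\]
\end{proof}

The mechanism is the one behind the bound $\theta\le(d-1)/2$ of Fisher and
Huse,\cite{FH} expressed through a variance estimate of the kind used by Wehr
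and Aizenman.\cite{WA}

\subsection{Free-energy gain from biased field signs}\label{bias}

Lemma~\ref{L1} concerns typical field signs. We need to control signs that are
biased along a pattern chosen with full knowledge of the couplings, and such
signs are exponentially rare. We reach them by weighting $\eta$ with $e^{nG}$,
as in the Herbst argument of concentration theory.\cite{BLM} For small $n$ this
weight hardly changes the conditional distribution of the signs in and around
any one block, so the Imry-Ma estimate survives.

Let $F_b$ be the average of $F$ over independent field signs with means $b_x$,
at fixed couplings and fixed $|y_x|$. The unbiased average is $F_0$.

\begin{lemma}\label{L2}
Let $0<r\le1$ and $n_*=u^{d-1}r^d/K$. Then
\begin{equation}
\E\sup_{b\in[-r,r]^\Lambda}\Big[F_b-F_0-\frac1{n_*r^2}\sum_xb_x^2\Big]
\le c\,n_*h^2r^4N .
\end{equation}
\end{lemma}

\begin{proof}
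Fix the magnitudes. For $n>0$ put $\Psi_n(s)=n^{-1}\ln\E_\eta e^{nG(s,\eta)}$,
with $\eta$ uniform. As $n\to0$, $\Psi_n$ tends to $F_0$.

The quantity $F_b$ is the average of $G$ over independent $\eta_x$ with means
$b_x/r$. A sign of mean $z$ has relative entropy at most $z^2$. Hence
Eq.~(\ref{var}), applied to $nG$, gives for all $b$ at once
\begin{equation}
F_b\le\Psi_n+\frac1{nr^2}\sum_xb_x^2 . \label{Fb}
\end{equation}
It remains to bound $\E(\Psi_{n_*}-F_0)$.

Let $Q_n$ be the distribution of $(s,\eta)$ with density $e^{U}$ relative to
the uniform one, where $U=n(G-\Psi_n)$. Under $Q_n$ the signs $s$ are still
uniform. Differentiation, followed by Eq.~(\ref{lsi}) at fixed $s$, gives
\begin{equation}
\frac{d\Psi_n}{dn}=\frac{D(Q_n(\cdot|s)\|\text{uniform})}{n^2}
\le\frac12\E_{Q_n}\Big[\sum_BX_B\,\Big|\,s\Big]. \label{herbst}
\end{equation}
The sum is over a partition at scale $l=\lceil(ur)^{-2}\rceil$.

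Reversing $s_e$ changes $G$ by at most $2|K_e|$ for every $\eta$, so
$|\partial_e\Psi_n|\le|K_e|$. With Eq.~(\ref{lip}) this gives
\[
|\partial_eU|\le2n|K_e|,\qquad|\partial_xU|\le nr|y_x| .
\]
Condition $Q_n$ on all signs other than $(s_{\partial B},\eta_B)$. By
Eq.~(\ref{lsi}), the conditional distribution has relative entropy at most
$\frac12n^2(r^2\alpha_B+4\kappa_B)$. Apply Eq.~(\ref{var}) to
$Y=X_B/(r^2\alpha_B)\in[0,1]$, and use $\ln\E_Be^Y\le2\E_BY$ and
Lemma~\ref{L1}. The result, which is trivial if $\alpha_B=0$, is
\begin{equation}
\E_{Q_n}X_B\le2r^2\kappa_B+2r^4\alpha_B
+\tfrac12n^2r^2\alpha_B(r^2\alpha_B+4\kappa_B).
\end{equation}

Now average over the magnitudes. The variables $\kappa_B$ and $\alpha_B$ are
independent, with $\E\kappa_B\le K^2|\partial B|$, $\E\alpha_B\le h^2|B|$, and
$\E\alpha_B^2\le h^4|B|^2$. By Eq.~(\ref{blocks}),
\[
\E\,\E_{Q_n}\sum_BX_B\le cr^2N\Big[\frac{K^2}{l}+r^2h^2
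+n^2h^2l^{d-1}(r^2h^2l+K^2)\Big].
\]
Our choice of $l$ gives $K^2\le r^2h^2l\le2K^2$. For $n\le n_*$ it also gives
$n^2K^2l^{d-1}\le cr^2$. The right side is therefore at most $ch^2r^4N$.
Integrating Eq.~(\ref{herbst}) from $0$ to $n_*$ and using Eq.~(\ref{Fb})
proves the lemma.
\end{proof}

\subsection{Cost of an overlap with the zero-field state}\label{cost}

We next imitate a small shift of a field by a bias of its sign. Let $y$ have
the distribution of one field $y_x$, and put $f_w(y)=\ln\cosh(w+y)$. For a
bounded odd function $g$, define
\begin{equation}
\Delta(g)=\sup_{w\in\mathbb R}\big|\E f_w'(y)-\E\,g(y)f_w(y)\big|,\qquad
A=\max(1,\,h,\,h\sup|g|). \label{Delta}
\end{equation}

\begin{lemma}\label{L3}
Let $v$ be a random spin configuration such that the couplings and $v$ are
jointly independent of the fields. Let $\rho$ be any random distribution on
configurations; it may depend on $v$ and on all the disorder. Put
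$\delta=N^{-1}\E D(\rho\|\pi)$ and
$\bar q=N^{-1}\E\sum_xv_x\langle\sigma_x\rangle_\rho$. Then
\begin{equation}
|\bar q|\le\Delta(g)+cA\left(\frac{\delta}{Ku^{d+1}}\right)^{1/(d+4)}.
\label{static}
\end{equation}
\end{lemma}

Here $T\delta$ is the mean excess free energy per spin of the state $\rho$.

\begin{proof}
Replacing $v$ by $-v$ if necessary, assume $\bar q\ge0$. Take $0<r\le1$ and
$\lambda=n_*h^2r^3/A$. Equation (\ref{var}) gives
\begin{equation}
\lambda\bar qN\le\delta N+\E[F(y+\lambda v)-F(y)]. \label{shift}
\end{equation}

Condition on the couplings and $v$. Let $y'_x$ be independent fields whose
distributions have densities $1+\lambda v_xg$ relative to that of $y_x$. These
are probability densities, because $g$ is odd and
\[
\lambda\sup|g|\le n_*hr^3=u^dr^{d+3}\le r .
\]
The magnitude $|y'_x|$ is distributed as $|y_x|$. Given the magnitude, the sign
has mean $b_x=\lambda v_xg(|y'_x|)$.

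Following Lindeberg's method, replace $y_x+\lambda v_x$ by $y'_x$ one site at a
time. As a function of a single field, $F$ is a constant plus $f_w$, where $w$
is the cavity field. Since $f_w''\le1$,
\[
\E f_w(y_x+\lambda v_x)-\E f_w(y'_x)\le\lambda\Delta(g)+\lambda^2/2 .
\]
Summing over sites and averaging gives
\[
\E[F(y+\lambda v)-F(y)]\le N[\lambda\Delta(g)+\lambda^2/2]+\E(F_b-F_0).
\]

The supremum in Lemma~\ref{L2} is inside the expectation, so the lemma applies
to this random $b$. Since $|b_x|\le n_*hr^3$, it gives
$\E(F_b-F_0)\le cn_*h^2r^4N$. Also $\lambda^2\le n_*h^2r^4$, because
$n_*h^2\le h\le A^2$. Insert these bounds in Eq.~(\ref{shift}), divide by
$\lambda N$, and use $n_*h^2=Ku^{d+1}r^d$:
\[
\bar q\le\Delta(g)+A\Big[\frac{\delta}{Ku^{d+1}r^{d+3}}+cr\Big].
\]
Choose $r=[\delta/(Ku^{d+1})]^{1/(d+4)}$, or let $r\to0$ if $\delta=0$. If this
value exceeds $1$, Eq.~(\ref{static}) follows from $\bar q\le1$.
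\end{proof}

\subsection{Relaxation of the free energy at constant $T$ and $H$}\label{relax}

This step uses standard tools: the decrease of the free energy under Glauber
dynamics\cite{Holley} and the canonical-path bound on the spectral gap of a
block.\cite{Martinelli} We give the details because the couplings may be
unbounded and we need the dependence on $K$.

\begin{lemma}\label{L4}
Let $\rho_t$ be the distribution at time $t>1$, starting from any initial
distribution, which may depend on the disorder. Then
\begin{equation}
N^{-1}\E D(\rho_t\|\pi)\le cK\,(K/\ln t)^{1/(d-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Take a partition at scale $L$. A \emph{layer} of a block is the set of its
sites with a given first coordinate. The weight of a layer is the sum of
$|y_x|$ over its sites and of $|K_e|$ over the bonds that touch it. Let $W_B$
be the largest layer weight in $B$, and let $M_B$ be $|B|$ plus twice the sum
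of the layer weights. Write $\pi_B$ and $\rho_B$ for the conditional
distributions in $B$ given the outside spins. Then $\pi_B\ge e^{-M_B}$, so
$D(\rho_B\|\pi_B)\le M_B$. Define
\[
\mathcal E_B(\phi)=\tfrac12\sum_{\sigma_B}\sum_{x\in B}
\pi_B(\sigma)w_x(\sigma)[\phi(\sigma^x)-\phi(\sigma)]^2 .
\]

\textit{One block.} Order the sites of $B$ lexicographically. Given two
configurations $\sigma,\sigma'$ of $B$, let $\zeta_j$ agree with $\sigma'$ on
the first $j$ sites and with $\sigma$ on the rest. Define $\bar\zeta_j$ with
the roles exchanged. Every bond between the two groups of sites touches the
layer of site $j$, so
\[
\pi_B(\sigma)\pi_B(\sigma')\le e^{4W_B}\pi_B(\zeta_j)\pi_B(\bar\zeta_j).
\]
Given a flip $\zeta_{j-1}\to\zeta_j$, the pair $(\sigma,\sigma')$ is determined
by either $\bar\zeta_{j-1}$ or $\bar\zeta_j$. The pairs whose paths use this
flip thus have total probability at most
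$e^{4W_B}\min[\pi_B(\zeta_{j-1}),\pi_B(\zeta_j)]$. The Cauchy-Schwarz
inequality along the paths and Eq.~(\ref{rates}) give
$\mathrm{Var}_{\pi_B}\phi\le2|B|e^{4W_B}\mathcal E_B(\phi)$.

Let $p=\rho_B/\pi_B\le e^{M_B}$. We have the elementary inequality
$p\ln p-p+1\le[2+\max(0,\ln p)](\sqrt p-1)^2$, and
$\E_{\pi_B}(\sqrt p-1)^2\le2\,\mathrm{Var}_{\pi_B}\sqrt p$. Therefore
\begin{equation}
D(\rho_B\|\pi_B)\le4(2+M_B)|B|e^{4W_B}\,\mathcal E_B(\sqrt p). \label{blsi}
\end{equation}

\textit{Blocks with large weights.} A layer weight is a sum of at most
$c_1L^{d-1}$ independent terms, each with sixth moment at most $K^6$, where
$c_1$ depends only on $d$. Call $B$ good if $W_B\le2c_1KL^{d-1}$, and bad
otherwise. The sixth central moment of a layer weight is at most
$cK^6L^{3(d-1)}$. By Markov's inequality and a sum over layers, $B$ is bad with
probability at most $cL^{1-3(d-1)}\le cL^{-2}$. Since $\E M_B^2\le cK^2|B|^2$,
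the Cauchy-Schwarz inequality gives
\[
\E\sum_{B\ \mathrm{bad}}M_B\le cKN/L .
\]
For a good block, the prefactor in Eq.~(\ref{blsi}) is at most
$\Gamma=\exp(c_2KL^{d-1})$, with $c_2\ge1$ depending only on $d$.

\textit{The whole sample.} Let $V$ be the sum of $|K_e|$ over the bonds between
blocks, so that $\E V\le cKN/L$. Deleting these bonds turns $\pi$ into a
product. It changes $\ln\pi$ by at most $2V$, and $\ln\pi_B$ by at most
$2\sum_{e\in\partial B}|K_e|$. Applying Eq.~(\ref{han}) to the product gives
\[
D(\rho\|\pi)\le6V+\sum_B\E_\rho D(\rho_B\|\pi_B)
\le6V+\sum_{B\ \mathrm{bad}}M_B+\Gamma\,\mathcal E_\Lambda(\sqrt{\rho/\pi}).
\]
In the last step we used the identity
$\sum_B\E_\rho\mathcal E_B(\sqrt{\rho_B/\pi_B})
=\mathcal E_\Lambda(\sqrt{\rho/\pi})$.

Write $D_t=D(\rho_t\|\pi)$. Detailed balance and the inequality
$(p-p')\ln(p/p')\ge4(\sqrt p-\sqrt{p'})^2$ give
$-dD_t/dt\ge4\mathcal E_\Lambda(\sqrt{\rho_t/\pi})$. Average the preceding
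bound over the times in $[0,t]$. Since $D_t$ is nonincreasing and
$\E D_0\le\E M_\Lambda\le cKN$, we obtain
\[
N^{-1}\E D_t\le cK(1/L+\Gamma/t).
\]
Take $L=\lfloor[\ln t/(2c_2K)]^{1/(d-1)}\rfloor$. If $L\ge1$, then
$\Gamma/t\le t^{-1/2}\le1/L$ and the lemma follows. If $L=0$, it follows from
$D_t\le D_0$.
\end{proof}

\subsection{Residual correlation and proof of the theorems}\label{resid}

In Lemma~\ref{L3} take $v=\sigma(0)$, which is allowed by Sec.~\ref{gauge}. Let
$\rho$ be the distribution of $\sigma(t)$ given $\sigma(0)$ and the disorder.
Lemma~\ref{L4} bounds $\delta$. For every bounded odd $g$ we get
\begin{equation}
|C(t)|\le\Delta(g)+cA\,R(t). \label{general}
\end{equation}
Only the choice of $g$ remains.

\begin{proof}[Proof of Theorem~\ref{T1}]
Here $y=\pm h$. Take $g(y)=\mathrm{sgn}(y)/h$, so that $A=1$. Then $\E gf_w$ is
the average of $f_w'$ over $[-h,h]$, and $\E f_w'$ is the trapezoidal
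approximation to that average. Hence
\[
\Delta(g)\le\frac{h^2}{3}\sup|\tanh''|=\frac{4h^2}{9\sqrt3},
\]
which proves Eq.~(\ref{main}). If $h^2\le q$, this term is less than $q/2$.
Requiring $cR(t)\le q/2$ gives Eq.~(\ref{tau}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $y=hz$ and $g(y)=\hat g(z)/h$. The distribution of $z$ does not depend on
$h$.

(a) Choose the $k$ values of the odd function $\hat g$ on the positive support
of $z$ so that $\E\hat g(z)P(z)=\E P'(z)$ for $P=z,z^3,\dots,z^{2k-1}$. This is
a nonsingular Vandermonde system. Set $\hat g=0$ off the support. For even $P$
both sides vanish, so the identity holds for all polynomials of degree at most
$2k$. Expand $f_w(hz)$ in $z$ to that degree. On the support, the remainder and
its $z$ derivative are at most $c_\mu h^{2k+1}$ in absolute value, uniformly in
$w$. Thus $\Delta(g)\le c_\mu h^{2k}$ and $A\le c_\mu$.

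(b) We show that $\inf_g\Delta(g)=0$. The odd part of $f_w$ is
$\chi_m(y)=\mathrm{artanh}(m\tanh y)$, where $m=\tanh w$. Since $y$ is
symmetric,
\[
\Delta(g)=\max_{|m|\le1}\big|\E\chi_m'(y)-\E g(y)\chi_m(y)\big| .
\]
Both expectations are continuous in $m$, because $|\chi_m(y)|\le|y|$ and
$|\chi_m'|\le1$.

Let $\nu$ be a finite signed measure on $[-1,1]$ that annihilates
$m\mapsto\E g\chi_m$ for every bounded odd $g$. The function
$\Phi(y)=\int\chi_m(y)\,\nu(dm)$ is odd. It is analytic in the strip
$|\mathrm{Im}\,y|<\pi/4$, where $|\tanh y|<1$. The choice
$g=\mathrm{sgn}\,\Phi$ gives $\E|\Phi(y)|=0$, so $\Phi$ vanishes on the support
of $y$. That support has an accumulation point, and hence $\Phi\equiv0$. It
follows that $\int\E\chi_m'\,\nu(dm)=\E\Phi'(y)=0$. By the Hahn-Banach theorem,
$\E\chi_m'$ is a uniform limit of functions $\E g\chi_m$, as claimed.

Given $q$ and $(T,H)$, choose $g$ with $\Delta(g)<q/2$. With $\hat g$ held
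fixed, $\Delta$ and $A$ are continuous in $h$, since $\chi_m$ and $\chi_m'$ are
Lipschitz uniformly in $m$. Equation (\ref{general}) then bounds $\tau_q$ in a
neighborhood of $(T,H)$. A finite cover gives the statement for compact sets.
\end{proof}

\section{DISCUSSION AND CONCLUSION}

The analysis of Ref.~\onlinecite{SS} assumed an activated relaxation time in a
field, and it left room for a threshold field below which the system behaves as
at $H=0$. For the memory of the zero-field state in the EA model,
Theorem~\ref{T1} excludes such a threshold. At any temperature and any level
$q$, the time $\tau_q$ is finite in all sufficiently weak nonzero fields, and
$\ln\tau_q$ grows at most as a power of $1/H$. For continuously distributed
moments, Theorem~\ref{T2} also excludes a divergence of $\tau_q$ along any line
$T_f(H)>0$. Because Lemma~\ref{L4} allows any initial state, the same bounds
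hold if an arbitrary history of temperatures and fields comes between the
recording of $\sigma(0)$ and a final hold of duration $t$.

The static bound can be compared with the scaling picture. In Lemma~\ref{L3},
let $\rho$ be $\pi$ conditioned on $\sum_xv_x\sigma_x\ge qN$. For a uniform
field with $H\le T\le J$ and $(H/T)^2\le q\le1$, this gives a lower bound on
the Franz-Parisi potential,\cite{FP}
\begin{equation}
-\frac TN\,\E\ln\pi\Big(\sum_xv_x\sigma_x\ge qN\Big)
\ge c\,J\,(H/J)^{d+1}q^{d+4}.
\end{equation}
The power $H^{d+1}$ coincides with the heuristic estimate $l_H^{\theta-d}$ at
the largest allowed stiffness exponent, $\theta=(d-1)/2$. The symmetry of the
couplings is essential. A ferromagnet in a weak random field remains ordered
for $d=3$,\cite{BK} and Lemma~\ref{L1} does not apply to it.

The results have three limitations. First, $d^2-1$ is only an upper bound on
the exponent in Eq.~(\ref{droplet}). The values $\psi=0.24$ and $\theta=0.13$
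of Ref.~\onlinecite{SS} correspond to about $0.18$, far below $8$, and our
constants give no useful laboratory time. The experimental $\tau$ is also
defined through susceptibilities, and we have not shown that it equals
$\tau_q$.

Second, for exactly equal moments we have not proved that $C(t)$ tends to zero.
The possible residual is at most $0.26(H/T)^2$. For a moment of $5\mu_B$ at
100 Oe and 4 K this is about $2\times10^{-5}$.

Third, we do not decide whether an AT line exists. Our theorems hold in every
dimension, including those where such a line is expected. They allow a glass
phase in the field whose states are unrelated to the zero-field ones. Nishimori
draws the same distinction for equilibrium overlaps.\cite{Nishimori} An
observed loss of zero-field memory in a finite time therefore cannot, by
itself, be evidence against an AT line.

In conclusion, a weak magnetic field erases the zero-field order of a
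short-range Ising SG, up to a residual of order $(H/T)^2$, in a time that is
independent of the size and age of the sample. That time obeys the activated
bound (\ref{tau}). For continuously distributed moments the erasure is complete
at every nonzero field and positive temperature.

\end{document}
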